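# Geometric ergodicity of the bead-spring pair by averaging over controls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mattingly, McKinley and Pillai proved geometric ergodicity for two beads joined by a singular spring in a stochastic Stokes flow. We give a short, self-contained proof. We write down a Lipschitz family of controls reaching every point of a ball, and average the Cameron–Martin formula over that family. This one step replaces both the irreducibility argument and Hörmander's theorem. The drift is never differentiated. The proof also gives the exact condition that the period of the flow must satisfy.

## 1. The theorem

### 1.1 Model and statement

Let $\mathcal K\subset\mathbb Z^2\setminus\{0\}$ be a finite set of $N$ modes, let $L>0$ be the period of the flow, and put $\lambda=2\pi/L$. For $0<\rho_{\max}\le\infty$, set
$$D=\{r\in\mathbb R^2:0<|r|<\rho_{\max}\},\qquad E=D\times\mathbb R^N .$$
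The model of [MMP] is the process $X=(R,Z)$ on $E$ given by
$$\dot R=v(R,Z),\qquad dZ=-\Lambda Z\,dt+\Sigma\,dW, \tag{1}$$
where
$$v(r,z)=-\nabla\Phi(r)+S(r)z,\qquad S(r)z=\sum_{k\in\mathcal K}\sin(\lambda k\cdot r)\frac{k^\perp}{|k|}z_k .$$
Here $k^\perp=(-k_2,k_1)$, $W$ is a standard Brownian motion in $\mathbb R^N$, $\Lambda=\operatorname{diag}(\nu\lambda^2|k|^2)$ with $\nu>0$, and $\Sigma$ is an invertible diagonal matrix. Note that $|S(r)z|\le\sqrt N|z|$. We write $P_t$ for the Markov semigroup.

The following hypotheses are from [MMP]. The constants $\gamma,\gamma_0,\epsilon_0,\rho_0$ are positive, and $\rho_0<\rho_{\max}$.

* **(A1)** $\mathcal K$ contains three pairwise linearly independent vectors.
* **(A2)** $\Phi\ge0$ is radial and $C^1$ on $D$, and $\nabla\Phi$ is locally Lipschitz.
* **(A3)** $\Phi\to\infty$ as $|r|\to\rho_{\max}$, and $|\nabla\Phi|^2\ge\gamma\Phi$ for $|r|>\rho_0$.
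* **(A4)** $-\nabla\Phi(r)\cdot r\ge\gamma_0$ for $0<|r|\le\epsilon_0$.

That paper also assumes throughout that $L$ is large ("$L\gg4\rho_0$", Remark 1.1). We use a weaker condition.

* **(N)** There is no $r\in D$ with both $\nabla\Phi(r)=0$ and $S(r)=0$.

For a weight $V\ge1$, put $\|f\|_V=\sup_E|f|/V$.

**Theorem 1.** *Assume (A1)–(A4) and (N). Then $X$ has a unique invariant probability measure $\pi$ on $E$, and $\pi$ has full support. There are $C,\kappa>0$ such that*
$$\|P_tf-\pi f\|_V\le Ce^{-\kappa t}\|f\|_V \tag{2}$$
*for all $t\ge0$ and all measurable $f$ with $\|f\|_V<\infty$. This holds for each of the weights*

* **(a)** $V=1+\Phi(r)\mathbf 1_{\{|r|>\rho_0\}}+|z|^2$;
* **(b)** $V=1+\Phi(r)+|z|^2$, *provided $\liminf_{r\to0}|\nabla\Phi|^2/\Phi>0$.*

### 1.2 Relation to the original statement

Theorem 1 contains [MMP, Theorem 2.1]. There, "non-trivial" excludes the collapsed state $r=0$, which is not in $E$. Two other points need comment.

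**The period.** By (A3), the critical points of $\Phi$ lie in a bounded disc $|r|\le\rho_c$. One can take $\rho_c=\rho_0$ when the global minima lie in $|r|\le\rho_0$, as they are taken to in [MMP, §2.2.2]. Suppose $L>2\rho_c\max_{\mathcal K}|k|$. On this disc $|\lambda k\cdot r|<\pi$, so $S(r)=0$ forces $k\cdot r=0$ for all $k$, and hence $r=0$. Thus (N) holds for all large $L$.

Condition (N) is also necessary for (2). If it fails at $r_0$, uniqueness for the ODE shows that $R$ can neither leave nor reach $r_0$. The nonconstant function $f=\mathbf 1_{\{r=r_0\}}$ then satisfies $P_tf=f$. This happens, for example, when $\Phi$ has a minimum at $(L/2,0)$.

**The weight.** The weight in [MMP] is written $1+\psi(\Phi(r))+\eta|z|^2$. Here $\eta>0$, and $\psi\ge0$ is continuous with $\psi(u)/u$ tending to a positive constant at infinity. That paper treats $\psi(\Phi(r))$ as zero for $|r|\le\rho_0$; see its Appendices A.3 and A.4. The weight it works with is therefore equivalent to (a), for which we need no extra hypothesis.

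Since (A4) forces $\Phi\to\infty$ at the origin, the formula read literally is instead equivalent to (b). The proviso in (b) is the inequality that the Lyapunov computation of [MMP] needs under this reading. It holds for all the singular potentials listed there, including the Lennard-Jones case. The Appendix, which is not needed for the proof, shows that (b) is false if the proviso is dropped.

### 1.3 Previous work and what is new

The proof in [MMP] follows the scheme of [MSH], and I know of no later proof of this theorem. It obtains a small set from four ingredients:

1. a separation lemma near the singularity;
2. a two-stage control argument;
3. tube estimates for the Ornstein–Uhlenbeck process;
4. a jointly continuous transition density, from Hörmander's theorem.

The last ingredient needs more smoothness than (A2) provides.

There is also a general route from controllability to mixing, based on the solid controllability of Agrachev and Sarychev [AKSS, Sh, Ra, MNR]. In the version for Brownian noise [Ra], one uses Brouwer's theorem, a finite-dimensional decomposition of Wiener measure, Sard's theorem and the implicit function theorem. A separate accessibility argument is then added. The recent criterion [Ch] starts from a control at which the endpoint map has surjective differential. These criteria require a differentiable endpoint map, which (A2) does not supply.

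The new step here is Lemma 4. It shows that a Lipschitz family of exact controls gives
$$P_1(x,A)\ge c\,|A\cap B|^2$$
for a ball $B$, where $|\cdot|$ is Lebesgue measure. This quadratic bound takes a few lines to prove and is enough for Harris' argument. It needs no density, Lie bracket, Jacobian or separate irreducibility step. The sharp condition (N) and the counterexample in the Appendix are also new, to my knowledge.

Several ideas are borrowed. The energy and repulsion inequalities, and steering by a right inverse of $S$, come from [MMP]. The use of Brouwer's theorem comes from solid controllability; see [Ra, §3.2]. Pairing a change of measure with Hölder's inequality is familiar from Wang's Harnack inequalities [Wa]. Section 5 is the argument of [HM], with small sets understood as in [HMS]. All these steps are proved below.

Besides basic ODE and measure theory, we use only the fixed point theorems of Banach and Brouwer, the Cameron–Martin formula, and the fact that $\mathbb P(\sup_{[0,1]}|W|\le\epsilon)>0$ for every $\epsilon>0$.

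## 2. A priori bounds

In case (a), let $U=\chi\Phi$, where $0\le\chi\le1$ is smooth, vanishes near $0$, and equals $1$ for $|r|\ge\rho_0$. In case (b), let $U=\Phi$, and decrease $\gamma$ so that $|\nabla\Phi|^2\ge\gamma\Phi$ also holds near $0$. From now on we use the equivalent weight
$$V=1+U(r)+|z|^2 .$$

The noise is additive, so (1) makes sense in integral form with $W$ replaced by any continuous *input* $w$ with $w(0)=0$. Write $\|w\|=\sup_{[0,1]}|w|$. Let $\Gamma(x,w)$ be the value at time $1$ of the solution started at $x$.

**Lemma 2.** *Solutions exist in $E$ for all time, and the following hold.*

1. *$\Gamma$ is Lipschitz on $Q\times\{\|w\|\le M\}$, for every compact $Q\subset E$ and every $M$.*
2. *For every $M$, the set $\{\Gamma(x,w):V(x)\le M,\ \|w\|\le1\}$ lies in a compact subset of $E$.*
3. *There are $a,b>0$ such that $P_tV\le be^{-at}V+b$ for all $t\ge0$.*

*Proof.* We have
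$$\nabla U\cdot v\le-\tfrac\gamma2U+C(1+|z|^2)\quad\text{on }E .$$
This is clear for $r$ in a compact subset of $D$. Outside a suitable such subset, either $U$ vanishes locally, or $U=\Phi$ and $|\nabla\Phi|^2\ge\gamma\Phi$. In the latter case, use $\nabla\Phi\cdot v\le-\frac12|\nabla\Phi|^2+\frac N2|z|^2$. Hence, as long as the solution exists,
$$U(R_t)\le e^{-\gamma t/2}U(R_0)+C\int_0^te^{-\gamma(t-s)/2}(1+|Z_s|^2)\,ds. \tag{3}$$

The equation for $Z$ is linear. So on $[0,T]$ we have $|Z|\le m$, where $m$ depends only on $T$ and on bounds for $|Z_0|$ and $\sup_{[0,T]}|w|$. Put $\epsilon=\min\{\epsilon_0,\gamma_0/(1+\sqrt Nm)\}$. Whenever $|R|\le\epsilon$, (A4) gives $\frac d{dt}|R|\ge\gamma_0/|R|-\sqrt Nm\ge1$. Therefore
$$|R_t|\ge\min\{\epsilon,\ |R_0|+t\}\qquad(t\le T). \tag{4}$$

Since $U\to\infty$ as $|r|\to\rho_{\max}$, the bounds (3) and (4) keep the solution in a compact subset of $E$ up to time $T$. They do so uniformly for $x\in Q$ and bounded $w$. This gives global existence. The drift is Lipschitz on compact sets, so Gronwall's inequality gives part 1.

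Part 2 follows from (3) and (4) at $t=1$. For part 3, take expectations in (3) and use the Ornstein–Uhlenbeck bound $\mathbb E|Z_s|^2\le e^{-cs}|Z_0|^2+C$, where $c>0$. ∎

## 3. A Lipschitz family of controls

Let $G=\{r\in D:\operatorname{rank}S(r)=2\}$. If $r\in D\setminus G$, then $\sin(\lambda k\cdot r)=0$ for at least two of the three modes in (A1). So $D\setminus G$ lies in a union of three lattices, and has only finitely many points in any bounded set. It follows that $G$ is open, connected and dense in $D$. On $G$, the matrix $S^+=S^{\mathsf T}(SS^{\mathsf T})^{-1}$ is a smooth right inverse of $S$.

Fix any $y_*=(p_*,q_*)\in G\times\mathbb R^N$. Let $B_\delta$ be the closed ball of radius $\delta$ about $y_*$.

**Lemma 3.** *For every $x\in E$ there are a ball $B_{2\delta}\subset E$ and inputs $h_y$, $y\in B_{2\delta}$, such that $\Gamma(x,h_y)=y$ and $(t,y)\mapsto h_y(t)$ is Lipschitz on $[0,1]\times B_{2\delta}$.*

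*Proof.* A path $(r(t),z(t))$ in $E$ with $\dot r=v(r,z)$ is the solution driven by
$$h(t)=\Sigma^{-1}\Big(z(t)-z(0)+\int_0^t\Lambda z(u)\,du\Big).$$
So it suffices to find such paths from $x=(r_0,z_0)$ to $y$ that are jointly Lipschitz in $(t,y)$.

*Entering $G$.* By (N), there is $z_1$ with $v(r_0,z_1)\ne0$. Put $z(t)=z_0+t(z_1-z_0)$ and solve for $r(t)$ starting from $r_0$. The affine function $t\mapsto v(r_0,z(t))$ has at most one zero, so $r$ is not constant on $[0,\frac12]$. It therefore cannot stay in the discrete set $D\setminus G$. Choose $s\in[0,\frac12]$ with $r(s)\in G$, and use this path on $[0,s]$ for every $y$.

*Reaching $y$.* Since $G$ is open and connected, there is a smooth curve $\xi:[s,1]\to G$ from $r(s)$ to $p_*$ with end velocities $\dot\xi(s)=v(r(s),z(s))$ and $\dot\xi(1)=v(y_*)$. Let $\omega(t)$ be smooth, equal to $0$ near $s$ and to $1$ near $1$. For $y=(p,q)$ and $t\in[s,1]$, define
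$$\begin{aligned}
r_y&=\xi+\omega\,\big[\,p-p_*+(t-1)\big(v(y)-v(y_*)\big)\big],\\
u_y&=(1-\omega)\,z(s)+\omega\,q,\\
z_y&=u_y+S^+(r_y)\big(\dot r_y-v(r_y,u_y)\big).
\end{aligned}$$
For $y$ in a small ball $B_{2\delta}$, the curves $r_y$ stay in a compact subset of $G$. All three functions are then Lipschitz in $(t,y)$.

Since $SS^+=I$, we have $v(r_y,z_y)=\dot r_y$. At $t=s$ and $t=1$ we have $\dot r_y=v(r_y,u_y)$, so $z_y=u_y$ at those times. Thus $(r_y,z_y)$ runs from $(r(s),z(s))$ to $y$. ∎

## 4. Averaging over the controls

**Lemma 4.** *For every $x\in E$ there are $c,\delta,\epsilon>0$ such that*
$$P_1(x',A)\ge c\,|A\cap B_\delta|^2$$
*whenever $|x'-x|\le\epsilon$ and $A\subset E$ is Borel.*

*Proof.* Take $\delta$ and $h_y$ from Lemma 3. For $|x'-x|\le\epsilon$ and $\|w\|\le\epsilon$, consider the map
$$g(y)=\Gamma(x',h_y+w),\qquad y\in B_{2\delta}.$$
When $x'=x$ and $w=0$, this is the identity. By Lemma 2(1), we can therefore fix $\epsilon>0$ and $\ell<\infty$ so that every such $g$ is $\ell$-Lipschitz and satisfies $|g(y)-y|\le\delta$.

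For $y_0\in B_\delta$, the map $y\mapsto y_0+y-g(y)$ sends $B_{2\delta}$ into itself. By Brouwer's theorem it has a fixed point, and there $g(y)=y_0$. So the image of $g$ contains $B_\delta$. An $\ell$-Lipschitz map in $\mathbb R^{N+2}$ multiplies volume by at most $\ell^{N+2}$. Hence
$$|\{y\in B_{2\delta}:g(y)\in A\}|\ge\ell^{-(N+2)}|A\cap B_\delta| .$$
Take $w=W$ on the event $\{\|W\|\le\epsilon\}$. Fubini's theorem gives
$$\int_{B_{2\delta}}\mathbb P\big(\Gamma(x',h_y+W)\in A\big)\,dy\ \ge\ \mathbb P(\|W\|\le\epsilon)\,\ell^{-(N+2)}|A\cap B_\delta| . \tag{5}$$

On the other hand, the Cameron–Martin formula and the Cauchy–Schwarz inequality give
$$\begin{aligned}
\mathbb P\big(\Gamma(x',h_y+W)\in A\big)
&=\mathbb E\Big[\mathbf 1_A(\Gamma(x',W))\,e^{\int_0^1\dot h_y\cdot dW-\frac12\int_0^1|\dot h_y|^2dt}\Big]\\
&\le P_1(x',A)^{1/2}\,e^{\frac12\int_0^1|\dot h_y|^2dt}.
\end{aligned}$$
The derivatives $\dot h_y$ are uniformly bounded, so the left side of (5) is at most $C\,P_1(x',A)^{1/2}$. Squaring proves the lemma. ∎

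## 5. Proof of Theorem 1

**Overlap.** Let $b$ be as in Lemma 2(3). By Lemma 2(2), there is a compact $Q\subset E$ such that $P_1(x,Q)\ge\mathbb P(\|W\|\le1)>0$ whenever $V(x)\le16b$. Cover $Q$ by finitely many neighbourhoods from Lemma 4, and take the smallest of their balls $B_\delta$, all of which are centred at $y_*$. The Markov property gives $c>0$ with
$$P_2(x,A)\ge c\,|A\cap B_\delta|^2\qquad\text{whenever }V(x)\le16b .$$
One of $A$ and $E\setminus A$ fills at least half of $B_\delta$. So if $V(x),V(x')\le16b$, then
$$P_2(x,A)-P_2(x',A)=1-P_2(x,E\setminus A)-P_2(x',A)\le1-\alpha, \tag{6}$$
where $\alpha=c|B_\delta|^2/4>0$.

Fix $T\ge2$ with $P_TV\le\frac12V+b$. Markov kernels do not increase total variation. By (6), the measure $|P_T(x,\cdot)-P_T(x',\cdot)|$ therefore has mass at most $2-2\alpha$ for such $x,x'$.

**Contraction.** Put $\beta=\alpha/(2b)$ and $\|\mu\|_*=\int(1+\beta V)\,d|\mu|$. For $x,x'\in E$, write $m=V(x)+V(x')$. Then
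$$\begin{aligned}
\|P_T(x,\cdot)-P_T(x',\cdot)\|_*
&\le2-2\alpha\mathbf 1_{\{m\le16b\}}+\tfrac12\beta m+\alpha\\
&\le2-\alpha+\tfrac34\beta m\\
&\le\theta\,(2+\beta m),
\end{aligned}$$
where $\theta=\max\{1-\alpha/2,\,3/4\}<1$. The second line uses $\beta m/4>2\alpha$ when $m>16b$.

A nonzero signed measure $\mu$ of total mass zero can be written as
$$\mu=\frac1{\mu^+(E)}\iint(\delta_x-\delta_{x'})\,\mu^+(dx)\,\mu^-(dx').$$
Integrating the preceding bound gives $\|\mu P_T\|_*\le\theta\|\mu\|_*$.

**Conclusion.** The probability measures that integrate $V$ form a complete metric space under $\|\cdot\|_*$. So $P_T$ has a unique fixed point $\pi$ among them. Each $\pi P_t$ is also such a fixed point, so $\pi P_t=\pi$. For $t=nT+u$ with $0\le u<T$, Lemma 2(3) gives
$$\|P_t(x,\cdot)-\pi\|_*\le\theta^n\|P_u(x,\cdot)-\pi\|_*\le C\theta^nV(x).$$
This proves (2) with $\kappa=T^{-1}\log(1/\theta)$.

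If $\mu$ is any invariant probability measure, then $\mu(A)=\int P_t(x,A)\,\mu(dx)\to\pi(A)$ by dominated convergence. So $\mu=\pi$.

Finally, Lemma 4 and invariance show that $\pi$ charges every neighbourhood of $y_*$. Since $y_*$ was an arbitrary point of the dense set $G\times\mathbb R^N$, the measure $\pi$ has full support. ∎

## Appendix. The proviso in (b) cannot be dropped

**Proposition 5.** *Let $L=2\pi$ and $\mathcal K=\{(5,0),(3,4),(3,-4)\}$. For every $\rho_0\in(0,\frac12]$, however small, there is a smooth $\Phi$ with compact sublevel sets that satisfies (A2)–(A4) and (N), but for which (2) fails with $V=1+\Phi+|z|^2$.*

*Proof.* We trap $R$ in a strong eddy near the origin, at a place where $\Phi$ is very large compared with its gradient.

*The eddy.* All modes have length $5$, so $\Lambda=aI$ for some $a>0$. Also $S(r)z=\nabla_r^\perp H(r,z)$, where $H(r,z)=-\frac15\sum_kz_k\cos(k\cdot r)$. Given $0<s<\pi/6$, choose $\zeta\in\mathbb R^3$ with
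$$H(r,\zeta)=3\sin3s\,\cos5r_1-5\sin5s\,\cos3r_1\cos4r_2 .$$
The point $p=(s,0)$ is critical for this function. The Hessian there is diagonal, with entries
$$15\sin3s\,\sin5s\,(3\cot3s-5\cot5s)\quad\text{and}\quad80\sin5s\,\cos3s .$$
Both are positive; for the first, note that $u\cot u$ decreases on $(0,\pi)$. So there is a closed disc $O$ about $p$, of radius at most $s/10$, such that $H(\cdot,\zeta)-H(p,\zeta)$ is nonnegative on $O$ and at least some $m>0$ on $\partial O$.

*Trapping.* Suppose that $\Phi=\text{const}-\log|r|$ on $O$. On $O$ we then have $v=\nabla_r^\perp J$, where $J(r,z)=H(r,z)-\arg r$. Start the process at $(p,M\zeta)$. Given $T$, let $\tau$ be the minimum of $T$ and the time at which $R$ hits $\partial O$.

Since $\nabla_rJ\cdot v=0$ and $H$ is linear in $z$, up to time $\tau$ we have
$$d\big(e^{at}J(X_t)\big)=-ae^{at}\arg R_t\,dt+e^{at}H(R_t,\Sigma\,dW_t).$$
Take expectations at $\tau$, and substitute $e^{a\tau}Z_\tau=M\zeta+\int_0^\tau e^{au}\Sigma\,dW_u$. The terms without a factor $M$ are bounded in expectation, so
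$$Mm\,\mathbb P(R_\tau\in\partial O)\le M\,\mathbb E\big[H(R_\tau,\zeta)-H(p,\zeta)\big]\le C_T ,$$
with $C_T$ independent of $M$. For large $M$, it follows that $\mathbb P(R_T\in O)\ge\frac12$. The choice of $M$ depends neither on the additive constant in $\Phi$ nor on the values of $\Phi$ outside $O$.

*The potential.* For each $n\ge2$, apply this with $s=s_n=2^{-n}\rho_0$ and $T=n$. Call the resulting starting point $x_n=(p_n,z_n)$. The intervals $[0.9s_n,1.1s_n]$ are disjoint. Choose a smooth nonincreasing $g\ge0$ on $(0,\rho_0/2]$ that is constant and at least $|z_n|^2$ on the $n$th interval.

Put $\Phi(r)=g(|r|)-\log|r|$ for $|r|\le\rho_0/2$. Extend it to a smooth positive radial function equal to $|r|^2$ for $|r|\ge\rho_0$. Its sublevel sets are compact and (A2)–(A4) hold. Condition (N) holds by §1.2, because $L>10\rho_0$.

By construction,
$$V(x_n)\le1+2\Phi(p_n),\qquad P_nV(x_n)\ge\tfrac12\big(1+\Phi(p_n)-\log1.1\big)\ge\tfrac12\Phi(p_n).$$
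If (2) held, taking $f=V$ would give $\pi V<\infty$ and
$$\tfrac12\Phi(p_n)\le\pi V+Ce^{-\kappa n}\big(1+2\Phi(p_n)\big).$$
This is impossible for large $n$, since $\Phi(p_n)\to\infty$. ∎

## References

**[AKSS]** A. Agrachev, S. Kuksin, A. Sarychev, A. Shirikyan, *On finite-dimensional projections of distributions for solutions of randomly forced 2D Navier–Stokes equations*, Ann. Inst. H. Poincaré Probab. Statist. 43 (2007), 399–415.

**[Ch]** Y. Cheng, *Minorization and exponential ergodicity for degenerate diffusions with countable switching*, arXiv:2610.27680.

**[HM]** M. Hairer, J. C. Mattingly, *Yet another look at Harris' ergodic theorem for Markov chains*, arXiv:0810.2777.

**[HMS]** M. Hairer, J. C. Mattingly, M. Scheutzow, *Asymptotic coupling and a weak form of Harris' theorem with applications to stochastic delay equations*, arXiv:0902.4495.

**[MMP]** J. C. Mattingly, S. A. McKinley, N. S. Pillai, *Geometric ergodicity of a bead-spring pair with stochastic Stokes forcing*, Stochastic Process. Appl. 122 (2012); arXiv:0902.4496.

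**[MNR]** L. Mertz, V. Nersesyan, M. Rissel, *Exponential mixing of constrained random dynamical systems via controllability conditions*, arXiv:2403.16058.

**[MSH]** J. C. Mattingly, A. M. Stuart, D. J. Higham, *Ergodicity for SDEs and approximations: locally Lipschitz vector fields and degenerate noise*, Stochastic Process. Appl. 101 (2002), 185–232.

**[Ra]** R. Raquépas, *A note on Harris' ergodic theorem, controllability and perturbations of harmonic networks*, arXiv:1801.05375.

**[Sh]** A. Shirikyan, *Controllability implies mixing I. Convergence in the total variation metric*, arXiv:1803.01892.

**[Wa]** F.-Y. Wang, *Harnack Inequalities for Stochastic Partial Differential Equations*, Springer, 2013.
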